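\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\bz}{\mathbf z}\newcommand{\bh}{\mathbf h}
\newcommand{\ga}{\mathfrak a}\newcommand{\gb}{\mathfrak b}\newcommand{\gt}{\mathfrak t}
\newcommand{\gs}{\mathfrak s}\newcommand{\gh}{\mathfrak h}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}\newcommand{\cR}{\mathcal R}\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
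\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Homogeneous orbit closures, equidistribution and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindenstrauss and Shapira found families of lattices, attached to number fields, whose orbit closures under the diagonal group are homogeneous. We determine exactly which of these families have this property, identify the closures, and prove equidistribution along F\o lner sets surrounding a ray. One consequence is an asymptotic formula that is the same for all shifts. For $\lambda>0$ and small $c>0$, the number of $1\le n\le N$ such that
\[
n\langle n\sqrt[3]2-\gamma\rangle\langle n\sqrt[3]4-\delta\rangle\le\lambda,
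\]
with both distances to the integers at most $n^{-1/2}(\log N)^c$, is asymptotic to $8c\lambda\log N\log\log N$, uniformly in $\gamma,\delta\in\R$.
\end{abstract}
\maketitle

\section{Introduction and results}

Let $d\ge3$ and let $G=\SL_d(\R)$ act on the space $X_d$ of unimodular lattices in $\R^d$, with invariant probability measure $m_X$. Write $\ga$ for the traceless diagonal matrices and $A=\exp\ga$. For a unipotent flow, Ratner's theorems describe both the closure of an orbit and the distribution of the orbit in it. There is no such theory for $A$, and explicit examples are scarce. We use the terminology of \cite{LS}.

\begin{definition}
An orbit of a closed subgroup $L$ is \emph{periodic} if it carries an $L$-invariant probability measure. A lattice $x$ is \emph{$A$-regular of periodic type} if $\overline{Ax}$ is a periodic orbit of a closed subgroup containing $A$.
\end{definition}

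If $F$ is a field of diagonal matrices preserving $\Q x$, let $L_F$ be the identity component of its centralizer in $G$. The orbit $L_Fx$ is periodic by the theorem of Borel and Harish-Chandra, and $L_\Q=G$.

\subsection{Regular $A$-orbits}
Let $K$ be a number field of degree $d$. Identify $K_\R=K\otimes\R$ with $\R^d$ by means of the real embeddings and the real and imaginary parts of the complex ones. Let $\psi(\beta)$ be the matrix of multiplication by $\beta$. A lattice $\Lambda\subset K$ gives, after scaling, a point $x_\Lambda\in X_d$. Let $\gt$ be the traceless part of $\psi(K_\R)$ and put $\ga_K=\ga\cap\gt$. For $0\ne\ba\in\ga_K$, let $P_\ba$ be the group of matrices $p$ of determinant $\pm1$ for which
\[
\ell=\lim_{t\to\infty}e^{t\ba}pe^{-t\ba}
\]
exists.

Lindenstrauss and Shapira proved that $x_\Lambda$ is $A$-regular of periodic type if $K$ is not a CM field \cite[Theorem 1.4]{LS}. They proved the same for all of $P_\ba x_\Lambda$ if $\ba=\pm\diag(d-k,\dots,d-k,-k,\dots,-k)$ with $k$ prime to $d$ \cite[Theorem 2.1]{LS}. They did not identify the closures.

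Call $\ba$ \emph{primitive} if $\ba\notin\psi(F_\R)$ for every subfield $F\ne K$. If $\ba\in\psi(F_\R)$, then $[K:F]$ divides the multiplicity of each eigenvalue of $\ba$. So the directions above are primitive, and if $K$ has no subfields other than $\Q$ and $K$, then every direction is.

\begin{theorem}\label{closure}
All lattices in $P_\ba x_\Lambda$ are $A$-regular of periodic type if and only if $\ba$ is primitive. In that case, for $p\in P_\ba$ and $x=px_\Lambda$, we have $\overline{Ax}=L_Fx$, where $F$ is the field of diagonal matrices in $p\psi(K)p^{-1}$.
\end{theorem}

\begin{corollary}\label{cor}
Let $K^+$ be the maximal totally real subfield of $K$. If $K$ is not CM, then $\overline{Ax_\Lambda}=L_{\psi(K^+)}x_\Lambda$. In particular the orbit is dense exactly when $K^+=\Q$. If $K$ is CM, the orbit is closed and not periodic.
\end{corollary}

The closed orbits in the CM case are related to Tomanov's quasi-norm forms; see \cite{To}.

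\subsection{Equidistribution}
Fix a primitive $\ba$, an element $p\in P_\ba$ with limit $\ell$, and $x=px_\Lambda$. Let $\gb$ be the orthogonal complement of $\ba$ in $\ga$, and fix a convex body $\Omega\subset\gb$. Put
\[
\cF=[T_0,T_0+T]\,\ba+R\,\Omega,\qquad
\mu_\cF=\frac1{|\cF|}\int_\cF\delta_{e^\bc x}\,d\bc .
\]
Throughout, $T_0$ is arbitrary as long as it stays bounded below, and all limits are uniform in $T_0$.

The hyperplanes $b_i=b_j$, for $i\ne j$ with $a_i=a_j$, cut $\gb$ into open \emph{chambers} $\cC$. A matrix commuting with $\ba$ is \emph{$\cC$-triangular} if its $(i,j)$ entry vanishes whenever $b_i>b_j$ on $\cC$. Let $F_\cC$ be the field of $\beta\in K$ for which $\ell\psi(\beta)\ell^{-1}$ is $\cC$-triangular. Some $\cC$-triangular unipotent matrix $n$ conjugates $\ell\psi(F_\cC)\ell^{-1}$ to a field $F$ of diagonal matrices. Let $m_\cC$ be the invariant probability measure on $L_F\,n\ell x_\Lambda$. Thus $m_\cC=m_X$ exactly when $F_\cC=\Q$.

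By Dirichlet's unit theorem, $\Delta=\{\bh\in\gt:e^\bh x_\Lambda=x_\Lambda\}$ is a lattice in $\gt$. Let $\Delta^*$ be its dual. Call $\ba$ \emph{minimal} if $\xi(\ba)\ne0$ for all nonzero $\xi\in\Delta^*$. Call it \emph{Diophantine} if, for some $C$, each $\xi\in\Delta^*$ has $\xi(\ba)=0$ or $|\xi(\ba)|\ge C^{-1}\|\xi\|^{-C}$.

\begin{theorem}\label{equi}
There is a function $R_0(T)\to\infty$ such that
\begin{equation}\label{limit}
\mu_\cF\longrightarrow\sum_\cC\frac{|\Omega\cap\cC|}{|\Omega|}\,m_\cC
\end{equation}
as $T,R\to\infty$ with $R\le R_0(T)$. Moreover:
\begin{enumerate}
\item If $\ba$ is Diophantine, then $R_0(T)\gg\log T$.
\item If $\ba$ has an eigenvalue of multiplicity $d-1$ and $\Omega$ lies in a chamber, then for every $c>0$ there is a function $R(T)$ with $\log T\ll R(T)\le c\log T$ along which \eqref{limit} holds.
\end{enumerate}
\end{theorem}

The two main examples of \cite{LS} behave as follows. For a $\Q$-basis $1,\alpha_2,\dots,\alpha_d$ of a field $K\subset\R$, put
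\[
x_\alpha=\{(n_1,\,n_1\alpha_2-n_2,\dots,\,n_1\alpha_d-n_d):n_i\in\Z\}.
\]

\begin{proposition}\label{examples}
\begin{enumerate}
\item If $K$ is not CM, almost every $\ba\in\ga_K$ is primitive and Diophantine, and also minimal if $K$ has a real embedding. For $x=x_\Lambda$, every $m_\cC$ is the periodic measure on $\overline{Ax_\Lambda}$.
\item For a suitable $\Lambda$, the lattice $x_\alpha$ lies in $P_\ba x_\Lambda$, where $\ba=\diag(-1,\frac1{d-1},\dots,\frac1{d-1})$, and every $m_\cC$ equals $m_X$. If $d=3$, this $\ba$ is minimal and Diophantine.
\end{enumerate}
\end{proposition}

\subsection{Diophantine approximations of algebraic vectors}
Equidistribution lets us count points on all translates of $x$ at once.

\begin{theorem}\label{grids}
Suppose that every $m_\cC$ equals $m_X$. Let $E\subset\R^d\setminus\{0\}$ be compact with null boundary. In each range of parameters of Theorem~\ref{equi}, uniformly in $w\in\R^d$,
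\[
\frac1{|\cF|}\int_\cF\#\big(E\cap e^\bc(x+w)\big)\,d\bc\ \ge\ \vol(E)+o(1).
\]
Equality holds if $\ba$ is minimal and $R\le R_0(T)$.
\end{theorem}

For instance, if $K=\Q(\sqrt[d]2)$ with $d$ odd and $x=x_\Lambda$, then equality holds for almost every $\ba$.

Write $\langle\cdot\rangle$ for the distance to $\Z$. In \cite[Theorem 1.9]{LS} it is shown that $\liminf_{|n|\to\infty}|n|\prod_i\langle n\alpha_i-\gamma_i\rangle=0$ for every $\gamma\in\R^{d-1}$. The totally real cubic case is due to Shapira \cite{Sh}. Put $m=d-1$, and let $\cN$ be the number of integers $n\in[M,MN]$ with
\[
n\prod_{i=2}^d\langle n\alpha_i-\gamma_i\rangle\le\lambda,\qquad
\max_i\langle n\alpha_i-\gamma_i\rangle\le Qn^{-1/m}.
\]

\begin{theorem}\label{count}
The following hold for each $\lambda>0$, uniformly in $\gamma$ and in $M\ge1$.
\begin{enumerate}
\item Let $d=3$. There is $c=c(\alpha)>0$ such that, as $N,Q\to\infty$ with $Q\le(\log N)^c$,
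\[
\cN\sim8\lambda\log N\log Q .
\]
\item Let $d\ge3$, $c>0$ and $Q=(\log N)^c$. For large $N$,
\[
\cN\gg_{\alpha,c}\lambda\log N\,(\log\log N)^{d-2}.
\]
\item If the direction in Proposition~\ref{examples}(2) is minimal and Diophantine, then (1) holds in degree $d$, with main term $\frac{2^mm^{m-1}}{(m-1)!}\lambda\log N(\log Q)^{m-1}$.
\end{enumerate}
\end{theorem}

Earlier quantitative work is of a different kind. Peck \cite{Pe} and Bugeaud and de Mathan \cite{BM} construct very good solutions for $\gamma=0$. Gorodnik and Vishe \cite{GV} obtain a rate for all shifts and almost all vectors, and Aggarwal and Ghosh \cite{AG} count multiplicative approximations to almost all vectors. Shapira and Weiss \cite{SW} study equidistribution along the ray itself for totally real fields.

Our results have three limitations. The sets $\cF$ have at most logarithmic width, and we prove nothing about balls in $A$. For $d\ge4$ we cannot verify the hypothesis of Theorem~\ref{count}(3), which concerns determinants of logarithms of units. For imprimitive $\ba$ we do not decide which individual lattices are regular.

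The proof starts from the observation, made in \cite{LS} following \cite{EMS}, that translates of a torus orbit acquire unipotent invariance. Lemma~\ref{expand} is an elementary and partly quantitative substitute for the linear algebra in \cite{EMS}. Small periodic orbits are excluded by the linearization method of \cite{DM}. Baker's theorem is used in the spirit of \cite{GV}, and scales are chosen by a pigeonhole argument of the kind found in \cite{GT}. The passage to counting follows the pattern of \cite{EMM}.

\section{Lattices coming from number fields}

\subsection{Diagonal symmetries}
For a diagonal matrix $D$, let $X(D)=\{x'\in X_d:Dx'\subset x'\}$. This set is closed and $A$-invariant, and it is nonempty for only countably many $D$. We note two facts.
\begin{enumerate}
\item[(i)] If $x',gx'\in X(D)$ and $g$ is close enough to the identity, then $g$ commutes with $D$, because $\End(x')$ is discrete. So the orbits of the identity component of the centralizer of $D$ are open and closed in $X(D)$.
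\item[(ii)] If $D\ne0$ is singular, then $X(D)$ carries no $A$-invariant probability measure. Indeed, all its lattices have a nonzero vector in the proper coordinate subspace $D\R^d$, and contracting this subspace would contradict Poincar\'e recurrence.
\end{enumerate}

\begin{lemma}\label{periodic}
If $L\supset A$ is connected and reductive and $Lx'$ is periodic, then $L=L_F$ for a field $F$ of diagonal matrices preserving $\Q x'$.
\end{lemma}
\begin{proof}
The roots of $A$ in $L$ form a closed symmetric set. So $L$ is the identity component of a block diagonal group, and its commutant in $M_d(\R)$ consists of the block scalars. The group $L$ is generated by unipotent and $\R$-diagonalizable one-parameter subgroups. By Borel's density theorem, the stabilizer of $x'$ in $L$ has the same commutant as $L$. This commutant is therefore spanned by the algebra $F$ of its elements that preserve $\Q x'$. By (ii), $F$ has no zero divisors.
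\end{proof}

\subsection{Characters}\label{chars}
Let $\ba$ be primitive. We work with a lattice $y=hx_\Lambda$, where $h$ commutes with $\ba$ and $\det h=\pm1$. Put $\iota=h\psi h^{-1}$, and transport $\gt$ and $\Delta$ by conjugation with $h$. Implied constants may depend on $y$.

Let $\Sigma$ be the set of embeddings $K\to\mathbb C$. The letter $\tau$ denotes an element of the Galois group of the normal closure of $K$, which acts transitively on $\Sigma$. There is a basis $(e_\sigma)$ of $\mathbb C^d$ with
\[
y=\Big\{\sum_\sigma\sigma(\beta)e_\sigma:\beta\in\Lambda\Big\},\qquad\iota(\beta)e_\sigma=\sigma(\beta)e_\sigma .
\]
Let $(l_\sigma)$ be the dual basis, let $\pi_\sigma=e_\sigma\otimes l_\sigma$, and put
\[
\Theta(g)=\max_\sigma\|g\pi_\sigma g^{-1}\|\ge1\qquad(g\in G).
\]
For $\bz\in\gt$ write $\bz e_\sigma=\bz_\sigma e_\sigma$ and $\|\bz\|=\max|\bz_\sigma|$. For $\chi\in\Z^\Sigma$ put $\chi(\bz)=\sum\chi_\sigma\bz_\sigma$. Call $\chi$ \emph{null} if $(\tau\chi)(\ba)=0$ for all $\tau$.

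The relation ``$\sigma-\sigma'$ is null'' is a Galois-invariant equivalence relation. Its classes are thus the fibres of restriction to a subfield, and $\ba_\sigma$ is constant on them. By primitivity,
\begin{equation}\label{roots}
\sigma-\sigma'\text{ is not null when }\sigma\ne\sigma'.
\end{equation}
Let $\gs\subset\gt$ be the common kernel of the null characters. It is the Lie algebra of a $\Q$-subtorus of the norm one torus. Such a subtorus is anisotropic, so $\gs$ is spanned by vectors of $\Delta$. If $\ba$ has an eigenvalue of multiplicity $d-1$, the null characters are the constant ones and $\gs=\gt$.

Call $\bz\in\gs$ \emph{$\eta$-separating}, for $0<\eta\le1$, if $\|\bz\|\le1$ and $|\chi(\bz)|\ge\eta$ for every non-null $\chi$ with entries in $[-2,2]$.

Let $(\beta_i)$ be a basis of $\Lambda$ and $(\beta_i^*)$ its trace dual. In the basis $(e_\sigma)$, an endomorphism $\phi$ of $y\cong\Lambda$ has entries $\phi_{\sigma\sigma'}=\sum_i\sigma(\phi\beta_i)\sigma'(\beta_i^*)$. These are algebraic numbers with a common denominator independent of $\phi$, and
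\begin{equation}\label{galois}
\tau(\phi_{\sigma\sigma'})=\phi_{\tau\sigma,\tau\sigma'}.
\end{equation}
The off-diagonal entries all vanish exactly when $\phi\in\iota(K)$.

\subsection{A few lemmas}
We use Baker's theorem \cite[Theorem 3.1]{Ba} in this form: a nonzero linear form in fixed logarithms of algebraic numbers, with integer coefficients bounded by $H\ge2$, has modulus at least $H^{-C}$. It applies to $\chi(\bh)$ for $\bh\in\Delta$, since $e^\bh=\iota(u)$ for a unit $u$.

\begin{lemma}\label{rational}
If $\gh\subset\gt$ is spanned by vectors of $\Delta$ and $\chi$ vanishes on $\gh$, then $|(\tau\chi)(\ba)|\ll_\chi\dist(\ba,\gh)$ for all $\tau$.
\end{lemma}
\begin{proof}
For $\bh\in\gh\cap\Delta$ and $e^\bh=\iota(u)$ we have $\prod\sigma(u)^{\chi_\sigma}=1$. Applying $\tau$ and taking absolute values shows that $\re(\tau\chi)$ vanishes on $\gh$. Finally, $(\tau\chi)(\ba)$ is real.
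\end{proof}

Put $C_0=1+(d+2)\max_{\bb\in\Omega}\max_i|b_i|$ and $H=e^{3C_0R}$. Call $(T,R,\bz)$ \emph{admissible} if $H^d\le T^{1/4}$ and every $\xi\in\Delta^*$ with $\|\xi\|\le H$ satisfies $\xi(\bz)=0$ or $|\xi(\ba)|\ge T^{-1/2}$.

For large $T$, let $R_0(T)$ be the largest integer $R$ such that $H^d\le T^{1/4}$ and no $\xi$ with $\|\xi\|\le H$ has $0<|\xi(\ba)|<T^{-1/2}$. Then $R_0(T)\to\infty$ and $R_0(T)\ll\log T$. If $\ba$ is Diophantine, $R_0(T)\gg\log T$.

\begin{lemma}\label{fourier}
Let $\Phi$ be a function on $\gt/\Delta$ with supremum and Lipschitz constant $O(e^{C_0R})$. As $R\to\infty$ through admissible triples,
\[
\frac1T\int_{T_0}^{T_0+T}\big(\Phi(t\ba+s\bz)-\Phi(t\ba)\big)\,dt\to0
\]
uniformly in $s$ and $\Phi$. If $\ba$ is minimal and $R\le R_0(T)$, the mean of $\Phi(t\ba)$ over this interval is $\int\Phi+o(1)$.
\end{lemma}
\begin{proof}
Replace $\Phi$ by a Fej\'er mean with frequencies $\|\xi\|\le H$. This changes it by $O(H^{1/3}H^{-1/2})$ and leaves $O(H^{d-1})$ coefficients, each $O(H^{1/3})$. Frequencies with $\xi(\bz)=0$ cancel in the difference. Each of the others has mean $O(T^{-1/2})$, so together they contribute $O(T^{-1/4})$. In the minimal case all nonzero frequencies are of the second kind.
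\end{proof}

\begin{lemma}\label{choice}
\begin{enumerate}
\item There are $\eta>0$ and an $\eta$-separating $\bz$ such that $(T,R,\bz)$ is admissible whenever $R\le R_0(T)$.
\item Suppose $\gs=\gt$ and let $\eps,c>0$. For all large $T$ there is an admissible triple with $\log T\ll_{\eps,c}R\le c\log T$ in which $\bz$ is $e^{-\eps R}$-separating.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\gh$ be the smallest subspace that contains $\ba$ and is spanned by vectors of $\Delta$. Then $\gh\subset\gs$, and any $\xi\in\Delta^*$ vanishing at $\ba$ vanishes on $\gh$. By Lemma~\ref{rational}, no non-null character vanishes on $\gh$. Take $\bz$ generic in the unit ball of $\gh$.

(2) Let $B$ be large, choose $\theta>0$ with $\theta B^d\le\min(c,1/(4d))$, and put $H_i=T^{\theta B^i}$ for $0\le i\le d$. Let $\Xi_i$ be the span of those $\xi\in\Delta^*$ with $\|\xi\|\le H_i$ and $|\xi(\ba)|<T^{-1/2}$. Since $\dim\gt=d-1$, we have $\Xi_i=\Xi_{i+1}$ for some $i<d$. Let $\gh$ be the annihilator of $\Xi_i$. By Cramer's rule, $\gh$ is spanned by vectors of $\Delta$ of norm $O(H_i^d)$, and $\dist(\ba,\gh)\ll H_i^dT^{-1/2}\le T^{-1/4}$.

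For large $T$, Lemma~\ref{rational} shows that no non-null $\chi$ with entries in $[-2,2]$ vanishes on $\gh$. Apply Baker's theorem to the spanning vectors: each such $\chi$ has norm at least $H_i^{-C}$ on $\gh$. There are finitely many $\chi$, so some $\bz\in\gh$ is $H_i^{-C'}$-separating, with $C'$ independent of $B$.

Put $R=\sqrt B\log H_i$, so that $\theta\log T\le R\le c\log T$. If $\sqrt B\ge\max(3C_0,C'/\eps)$, then $H\le H_{i+1}$ and $H_i^{-C'}\ge e^{-\eps R}$. Admissibility follows from $\Xi_i=\Xi_{i+1}$.
\end{proof}

The next lemma is proved in \S\ref{expansion}.

\begin{lemma}\label{expand}
There are $C=C(d)$ and $\kappa\ge0$, with $\kappa>0$ if $\gs=\gt$, such that the following hold for all $g\in G$ and all $\eta$-separating $\bz$.
\begin{enumerate}
\item If $\omega=v_1\wedge\dots\wedge v_j\ne0$ with $v_i\in y$ and $0<j<d$, then
\[
\sup_{0\le s\le1}\|ge^{s\bz}\omega\|\gg\eta^C\Theta(g)^\kappa.
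\]
\item If $\phi\in\End(y)\setminus\iota(K)$, then
\[
\sup_{0\le s\le1}\|\Ad(ge^{s\bz})\phi-\Ad(g)\phi\|\gg\eta^C\Theta(g)^\kappa.
\]
\item $1+\|\Ad(g)\bz\|\ge\eta\,\Theta(g)^{1/(d-1)}$.
\end{enumerate}
\end{lemma}

\section{Proofs of Theorems~\ref{closure} and~\ref{equi}}

We recall the results that we need. The first combines \cite{LW} with a theorem of Prasad and Raghunathan; see \cite[Theorems 3.1 and 3.2]{LS}. The second rests on Ratner's measure classification; see \cite[Theorem 3.3]{LS}.

\begin{theorem}\label{LW}
If $\overline{Ax}$ contains a periodic orbit of a reductive group containing $A$, then $\overline{Ax}$ is itself a periodic orbit of a connected reductive group containing $A$.
\end{theorem}

\begin{theorem}\label{Ratner}
An ergodic $A$-invariant probability measure on $X_d$ that is invariant under a nontrivial unipotent one-parameter subgroup is the periodic measure on an orbit of a connected reductive group containing $A$.
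\end{theorem}

Consider vector-valued sums $f(s)=\sum_kc_ke^{s\zeta_k}$, with the number of terms and the $|\zeta_k|$ bounded in terms of $d$. The Tur\'an--Nazarov inequality \cite{Na} gives $\nu=\nu(d)>0$ such that, for every interval $J\subset[-3^d,3^d]$,
\begin{equation}\label{good}
|\{s\in J:\|f(s)\|<\delta\sup\nolimits_J\|f\|\}|\ll_d\delta^\nu|J|.
\end{equation}
This applies to $f(s)=ge^{s\bz}\omega$ when $\|\bz\|\le1$. The theorem of Kleinbock and Margulis \cite[Theorem 5.2]{KM} then reads as follows.

\begin{theorem}\label{KM}
Let $0<\rho\le1/d$. If all the suprema in Lemma~\ref{expand}(1) are at least $\rho$, then the set of $s\in[0,1]$ for which $ge^{s\bz}y$ has a nonzero vector shorter than $\delta$ has measure $O_d((\delta/\rho)^\nu)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{equi}]
Cut $\Omega$ along the walls and discard a small neighbourhood of them. We may thus assume that $\Omega$ lies in one chamber $\cC$. Take $y=n\ell x_\Lambda$ and $F=\iota(F_\cC)$. Then $F$ is diagonal and contains every $\cC$-triangular element of $\iota(K)$. Fix a sequence of parameters; we pass to subsequences freely. Every weak$^*$ limit $\mu$ of $\mu_\cF$ is $A$-invariant, because the sets $\cF$ form a F\o lner sequence.

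For $\bc=t\ba+R\bb$ we have
\[
e^\bc x=\Ad(e^{R\bb})\big(e^{t\ba}p\ell^{-1}e^{-t\ba}\,n^{-1}\big)\cdot e^\bc y .
\]
Here $e^{t\ba}p\ell^{-1}e^{-t\ba}$ tends to the identity exponentially in $t$, the element $e^{R\bb}$ contracts $n$, and $R\ll\log T$. So the first factor tends to the identity uniformly for $t\ge T_0+\sqrt T$. We may therefore replace $x$ by $y$, and $\mu$ is carried by the closed orbit $L_Fy$.

If $F_\cC=K$, this is a compact $A$-orbit and we are done. Otherwise some $\pi_\sigma$ is not $\cC$-triangular, and hence
\begin{equation}\label{theta}
\Theta(e^\bc)\ge e^{\kappa_1R}\qquad(\bc\in\cF)
\end{equation}
for some $\kappa_1>0$ and large $R$.

Choose $\bz$ by Lemma~\ref{choice}. For assertion (2) of the theorem we use part (2) of that lemma, with $\eps$ small compared with $\kappa_1$ and $\kappa$; this defines $R(T)$. In both cases Lemma~\ref{expand} gives $\rho,\kappa_2>0$ such that, for all $g\in\exp\cF$ and large $R$,
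\begin{equation}\label{rho}
\text{the suprema in Lemma~\ref{expand} are at least }\rho,\qquad\|\Ad(g)\bz\|\ge e^{\kappa_2R}.
\end{equation}
Apply Lemma~\ref{fourier} to $\Phi(\bh)=f(e^{R\bb}e^\bh y)$ with $f\in C_c^\infty(X_d)$. It shows that $\mu$ is also the limit of
\[
\mu'_\cF=\frac1{|\cF|}\int_\cF\int_0^1\delta_{e^\bc e^{s\bz}y}\,ds\,d\bc .
\]
By \eqref{rho} and Theorem~\ref{KM}, $\mu$ is a probability measure.

\emph{Unipotent invariance.} We may assume that $R^{-1}\log|\bz_{ij}|$ converges to some $\zeta_{ij}\in[-\infty,0]$ for each matrix entry of $\bz$. The $(i,j)$ entry of $Z=\Ad(e^{R\bb})\bz$ then has exponential growth rate $b_i-b_j+\zeta_{ij}$. By \eqref{rho} the largest rate is positive. Since $\bz$ commutes with $\ba$, only pairs with $a_i=a_j$ occur, and distinct such pairs with $i\ne j$ give distinct functionals $b_i-b_j$ on $\gb$.

So, off finitely many affine hyperplanes, the largest rate is attained by a single pair $(i,j)$. Subdividing $\Omega$ along these hyperplanes, we may assume that this pair is constant. For almost every $\bb$ we then have $|Z_{ij}|\to\infty$ and $Z/Z_{ij}\to E_{ij}$. Since
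\[
\exp(uZ/Z_{ij})\,e^\bc e^{s\bz}y=e^\bc e^{(s+u/Z_{ij})\bz}y,
\]
dominated convergence shows that $\mu$ is invariant under $\exp(\R E_{ij})$. By the Mautner phenomenon, so is almost every $A$-ergodic component. By Theorem~\ref{Ratner} and Lemma~\ref{periodic}, almost every component is the periodic measure on some orbit $L_{F'}x'$.

\emph{Smaller orbits carry no mass.} We claim that $\mu(X(D))=0$ for every diagonal $D\notin F\otimes\R$. Fix a compact set $\cK\subset X_d$. Choose $\delta_0>0$ smaller than $\rho/2$ and than $\dist(D,F\otimes\R)$, and so small that no lattice in $\cK$ has a nonzero endomorphism of norm less than $2\delta_0$. For $g=e^\bc$ with $\bc\in\cF$, and for $\phi\in\End(y)$, put
\[
u_\phi(s)=\|\Ad(ge^{s\bz})\phi-D\|.
\]

For large $R$ we have $\sup_{[0,1]}u_\phi\ge\delta_0$ for all $\phi$. Indeed, otherwise \eqref{rho} forces $\phi=\iota(\beta)$, and $\|\Ad(e^{R\bb})\iota(\beta)-D\|<\delta_0$. Then $\beta$ is an algebraic integer with bounded conjugates, so it lies in a fixed finite set. If $\beta\notin F_\cC$, the norm of $\Ad(e^{R\bb})\iota(\beta)$ tends to infinity uniformly on $\Omega$. If $\beta\in F_\cC$, we contradict the choice of $\delta_0$.

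For $\delta<\delta_0$, let $O_\delta$ be the open set of lattices having an endomorphism at distance less than $\delta$ from $D$. Let $S$ be the set of $s\in[0,1]$ with $ge^{s\bz}y\in\cK\cap O_\delta$. Given $s\in S$, choose $\phi$ with $u_\phi(s)<\delta$, and let $J$ be the component of $s$ in $[0,1]\cap\{u_\phi<\delta_0\}$. Then $\sup_Ju_\phi=\delta_0$. A lattice in $\cK$ has at most one endomorphism within $\delta_0$ of $D$, so $S\cap J\subset\{u_\phi<\delta\}$. By \eqref{good}, $|S\cap J|\ll(\delta/\delta_0)^\nu|J|$.

Any compact subset of $S$ is covered by such intervals with multiplicity at most two. Hence $|S|\ll(\delta/\delta_0)^\nu$, and the same bound holds for $\mu'_\cF(\cK\cap O_\delta)$. Passing to the limit and letting $\delta\to0$ shows that $X(D)$ has no mass in the interior of $\cK$. This proves the claim.

Only countably many $D$ are relevant. So for almost every component we have $F'\subset F\otimes\R$, that is, $L_{F'}\supset L_F$. Thus $\mu$ is $L_F$-invariant, and $\mu=m_\cC$.
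\end{proof}

\begin{proof}[Proof of Theorem~\ref{closure}]
Let $\ba$ be primitive. By Theorem~\ref{equi}, $\overline{Ax}$ contains the support of some $m_\cC$. By Theorem~\ref{LW} and Lemma~\ref{periodic}, $\overline{Ax}=L_{F'}x$ for a field $F'$ of diagonal matrices preserving $\Q x$.

Let $D$ be any diagonal matrix preserving $x$. Then $L_{F'}x\subset X(D)$, so $L_{F'}$ centralizes $D$ by (i), and $D\in F'$. In particular $F\subset F'$. Next, $\phi=p^{-1}Dp$ is an endomorphism of $x_\Lambda$, and $\Ad(e^{t\ba})\phi$ is bounded for $t\ge0$. So if $\phi_{\sigma\sigma'}\ne0$, then \eqref{galois} gives $\ba_{\tau\sigma}\le\ba_{\tau\sigma'}$ for all $\tau$. Both sides sum to zero over $\tau$, so equality holds throughout, and $\sigma=\sigma'$ by \eqref{roots}. Hence $\phi\in\psi(K)$, and $F'=F$.

Conversely, let $\ba\in\psi(K'_\R)$ for a subfield $K'\ne K$. Write $K=W\oplus W'$ with nonzero $K'$-subspaces $W,W'$. Their real spans are $\ba$-invariant. Working in each eigenspace of $\ba$, we find $p\in P_\ba$ that commutes with $\ba$ and maps these spans to complementary coordinate subspaces. An integer multiple $D$ of the associated projection preserves $px_\Lambda$. Then $\overline{Apx_\Lambda}\subset X(D)$, so by (ii) the closure is not a periodic orbit of a group containing $A$.
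\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that $\ga_K\subset\psi(K'_\R)$ for a subfield $K'\ne K$. Then $K'_\R$ contains all idempotents of $K_\R$, so each archimedean place of $K'$ has just one extension to $K$. This forces $K$ to be CM. There are finitely many subfields, so in the non-CM case almost every $\ba\in\ga_K$ is primitive. Apply Theorem~\ref{closure} with $p=1$: the matrix $\psi(\beta)$ is diagonal exactly when $\beta\in K^+$.

If $K$ is CM, write $K=K^+\oplus\vartheta K^+$ with $\vartheta$ purely imaginary. Multiplying the two summands by separate elements of $K^+$ is a diagonal operation. So $x_\Lambda$ is preserved by a diagonal matrix with distinct entries, and also by a nonzero singular one. Now use (i) and (ii).
\end{proof}

\section{Proof of Lemma~\ref{expand}}\label{expansion}

Part (3) follows from $\pi_\sigma=\prod_{\sigma'\ne\sigma}(\bz-\bz_{\sigma'})/(\bz_\sigma-\bz_{\sigma'})$ and \eqref{roots}. For the other parts, let $f(s)=\sum c_ke^{s\zeta_k}$ be as in \eqref{good}, with $|\zeta_1-\zeta_k|\ge\eta$ for all $k\ne1$. Then
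\begin{equation}\label{extract}
\sup_{[0,1]}\|f\|\gg\eta^C\|c_1\|.
\end{equation}
To see this, fix a small $s_0=s_0(d)>0$ and apply the operators $f\mapsto f(\cdot+s_0)-e^{s_0\zeta_k}f$, for $k\ne1$, one after another.

\begin{proof}[Proof of (1)]
Write $\omega=\sum_I\omega_Ie_I$, where $I$ runs over the $j$-element subsets of $\Sigma$ and $e_I=\bigwedge_{\sigma\in I}e_\sigma$. The $\omega_I$ are algebraic numbers with a fixed denominator, and the Galois group permutes them up to sign. They are the maximal minors of a matrix, so $\cB=\{I:\omega_I\ne0\}$ is the set of bases of a Galois-invariant matroid.

Regard subsets of $\Sigma$ as characters. Let $\cB'$ be the set of $I\in\cB$ such that $I-I'$ is non-null for every other $I'\in\cB$. This set is Galois-invariant, and it equals $\cB$ if $\gs=\gt$. It is always nonempty. Indeed, by \eqref{roots} some real linear combination of the vectors $(\ba_{\tau\sigma})_{\sigma\in\Sigma}$ has distinct coordinates, and null characters vanish on it. A matroid with distinct weights has a unique basis of maximal weight, and this basis lies in $\cB'$.

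By \eqref{extract} it suffices to bound $\max_{I\in\cB'}|\omega_I|\,\|ge_I\|$ from below. The number $\prod_{I\in\cB'}\omega_I^2$ is a nonzero rational with bounded denominator. So it suffices to bound $\Pi=\prod_{I\in\cB'}\|ge_I\|$ from below.

Given an ordering $o$ of $\Sigma$, let $h^o_\sigma$ be the Hermitian distance from $ge_\sigma$ to the span of its predecessors. Then
\[
\|ge_I\|\ge\prod_{\sigma\in I}h^o_\sigma,\qquad\prod_{\sigma\in\Sigma}h^o_\sigma=|\det(e_\sigma)_\sigma|.
\]
By transitivity, each $\sigma$ lies in the same number of members of $\cB'$. Hence $\Pi\gg1$, which is (1) with $\kappa=0$.

Now let $\gs=\gt$, and choose $\sigma$ with $\|g\pi_\sigma g^{-1}\|=\Theta(g)$. This norm is the ratio of the values of $h^o_\sigma$ when $\sigma$ comes first and when it comes last. Move $\sigma$ from last to first by adjacent transpositions. We find orderings $o,o'$, differing by the exchange of $\sigma$ with a neighbour $\sigma'$, such that
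\[
h^{o'}_\sigma/h^o_\sigma=h^o_{\sigma'}/h^{o'}_{\sigma'}\ge\Theta(g)^{1/(d-1)},
\]
while all other distances agree.

Some $I_0\in\cB$ contains exactly one of $\sigma,\sigma'$. To see this, use transitivity to choose $I\ni\sigma$ and $I'\not\ni\sigma$ in $\cB$. If neither of them works, then $\sigma'\in I\setminus I'$, and exchanging $\sigma\in I$ for an element of $I'\setminus I$ gives such a basis. Estimate $\|ge_{I_0}\|$ with whichever of $o,o'$ gives the larger bound, and all other factors of $\Pi$ with the other ordering. This yields $\Pi\gg\Theta(g)^{1/(d-1)}$, and (1) follows.
\end{proof}

\begin{proof}[Proof of (2)]
For each class $\chi$ of characters modulo the null ones, let $\phi_\chi$ be the part of the matrix $(\phi_{\sigma\sigma'})$ formed by the entries with $\sigma-\sigma'\in\chi$. Since $\bz\in\gs$, we have $\Ad(e^{s\bz})\phi=\sum_\chi e^{s\chi(\bz)}\phi_\chi$. By \eqref{extract} it suffices to bound $\max_{\chi\ne0}\|\Ad(g)\phi_\chi\|$ from below.

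As $\phi\notin\iota(K)$, \eqref{galois} shows that every column has a nonzero off-diagonal entry. So there is a cycle $\sigma_0,\sigma_1,\dots,\sigma_k=\sigma_0$, with $k\le d$ and consecutive terms distinct, for which $\prod_i\phi_{\sigma_i\sigma_{i-1}}\ne0$. This product has bounded denominator. After replacing the cycle by a Galois conjugate, we may assume that the product has modulus $\gg1$.

Let $\chi_i$ be the class of $\sigma_i-\sigma_{i-1}$. By \eqref{roots}, $\chi_i\ne0$, and each column of $\phi_{\chi_i}$ has at most one nonzero entry. Our product is therefore an eigenvalue of $\phi_{\chi_k}\cdots\phi_{\chi_1}$. Eigenvalues are unchanged by conjugation, so $\|\Ad(g)\phi_{\chi_i}\|\gg1$ for some $i$.

If $\gs=\gt$, each $\phi_\chi$ with $\chi\ne0$ has a single entry, and $\Ad(g)\phi_\chi$ has norm $|\phi_{\sigma\sigma'}|\,\|ge_\sigma\|\,\|l_{\sigma'}g^{-1}\|$. Take the geometric mean over the Galois conjugates of a nonzero off-diagonal entry. It is $\gg\prod_\sigma\|g\pi_\sigma g^{-1}\|^{1/d}\ge\Theta(g)^{1/d}$.
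\end{proof}

\section{Counting points of grids}

Let $Y_d$ be the space of translates of unimodular lattices. It is a homogeneous space of $G\ltimes\R^d$ and a torus bundle over $X_d$. We need the following case of a theorem of Einsiedler and Lindenstrauss \cite[Theorem 1.6]{EL}.

\begin{theorem}\label{EL}
Let $d\ge3$ and let $A'$ be a lattice in $A$. An ergodic $A'$-invariant probability measure on $Y_d$ that projects to $m_X$ is the periodic measure on an orbit of a closed subgroup of $G\ltimes\R^d$.
\end{theorem}

Fix $f\in C_c^\infty(\R^d)$ that is nonnegative, radially non-increasing and at least $1$ on the unit ball. Put $\hat f(x')=\sum_{0\ne v\in x'}f(v)$. Siegel's formula gives $\int\hat f\,dm_X=\int f$. Covering by balls of radius $1/2$ shows that, for $r\ge1$ and all $w$,
\begin{equation}\label{dominate}
\#\{v\in x'+w:\|v\|\le r\}\ll r^d\big(1+\hat f(x')\big).
\end{equation}

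\begin{lemma}\label{moment}
If every $m_\cC$ equals $m_X$, $\ba$ is minimal and $R\le R_0(T)$, then $\limsup\int\hat f\,d\mu_\cF\le\int f$ as $T,R\to\infty$.
\end{lemma}
\begin{proof}
Take $y=\ell x_\Lambda$. The orbits $e^{t\ba}x$ and $e^{t\ba}y$ are bounded and exponentially asymptotic as $t\to\infty$. On a fixed compact set, $\hat f(e^{R\bb}\,\cdot)$ has supremum and Lipschitz constant $O(e^{C_0R})$. So replacing $x$ by $y$ costs $O(e^{C_0R}/T)=o(1)$, and Lemma~\ref{fourier} gives
\[
\int\hat f\,d\mu_\cF=\frac1{|\Omega|}\int_\Omega J(e^{R\bb})\,d\bb+o(1),\qquad
J(g)=\int_{\gt/\Delta}\hat f(ge^\bh y)\,d\bh .
\]
Here $\gt/\Delta$ has mass one. As in \eqref{theta}, $\Theta(e^{R\bb})\to\infty$ for $\bb$ off the walls. It therefore suffices to show that $J$ is bounded and that $\limsup J(g)\le\int f$ as $\Theta(g)\to\infty$. We unfold the integral in the manner of Hecke.

The set $\{v\in\R^d:\prod l_\sigma(v)\ne0\}$ contains $y\setminus\{0\}$ and is a finite union of open cones. The points of one such cone $V$ are uniquely of the form $r^{1/d}hv_0$, with $r>0$ and $h\in\exp\gt$. Scale $v_0$ so that Lebesgue measure is $dr\,dh$. The function
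\[
\Psi(r)=\int_{\exp\gt}f(r^{1/d}ghv_0)\,dh
\]
is non-increasing, and $\int_0^\infty\Psi=\int_{gV}f$.

Let $r_1\le r_2\le\cdots$ be the parameters of the $\exp\Delta$-orbits in $y\cap V$. The cone $V$ contributes $\sum_j\Psi(r_j)$ to $J(g)$. A fundamental domain for $\exp\Delta$ in $\{r\le t\}$ is a dilate, of volume $t$, of a fixed bounded Jordan measurable set. Hence $r_j\sim j$. By monotonicity, $\sum\Psi(r_j)\ll\int\Psi$, and for each $0<\delta<1$,
\[
\sum_j\Psi(r_j)\le(1-\delta)^{-1}\int\Psi+O_\delta(\Psi(r_1)).
\]

It remains to see that $\Psi(r_1)\to0$. We have
\[
r_1\Psi(r_1)\le\int_0^{r_1}\Psi\ll\vol\Big\{u\in\operatorname{supp}f:\prod_\sigma|l_\sigma(g^{-1}u)|\le C\Big\}.
\]
By Cramer's rule, $\|ge_\sigma\|\ll\prod_{\sigma'\ne\sigma}\|l_{\sigma'}g^{-1}\|$, and so $\prod_\sigma\|l_\sigma g^{-1}\|\gg\Theta(g)$. Each $u$ in the set above thus has $|l_\sigma(g^{-1}u)|\ll\Theta(g)^{-1/d}\|l_\sigma g^{-1}\|$ for some $\sigma$. The volume is therefore $O(\Theta(g)^{-1/d})$.
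\end{proof}

\begin{proof}[Proof of Theorem~\ref{grids}]
Take any sequence of parameters and shifts $w$, and average over $e^\cF(x+w)$ in $Y_d$. The fibres of $Y_d\to X_d$ are compact. So by Theorem~\ref{equi} a subsequence converges to an $A$-invariant probability measure $\tilde\mu$ that projects to $m_X$.

Since $m_X$ is $A'$-ergodic, Theorem~\ref{EL} applies to almost every $A'$-ergodic component of $\tilde\mu$. The stabilizer $L$ of such a component contains $A'$ and projects onto $G$. Hence $L\cap\R^d$ is $\R^d$ or $0$. In the second case $L$ is a Levi subgroup and fixes a point of $\R^d$. This point must be $0$, the only fixed point of $A'$. In both cases $L\supset G$, so $\tilde\mu$ is $G$-invariant.

The measure $I(E)=\int\#(E\cap z)\,d\tilde\mu(z)$ on $\R^d$ is then $G$-invariant, and it is locally finite by \eqref{dominate}. Away from the origin it is a multiple of Lebesgue measure. Every grid has density one, so dominated convergence over large balls, using \eqref{dominate}, shows that the multiple is $1$.

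The number of points of $z$ in the interior of $E$ is lower semicontinuous in $z$, which gives the inequality. In the minimal case, Lemma~\ref{moment} and the convergence $\mu_\cF\to m_X$ show that $\hat f$ is uniformly integrable with respect to the measures $\mu_\cF$. By \eqref{dominate}, the upper semicontinuous function $\#(E\cap z)$ is uniformly integrable with respect to the averages in $Y_d$. This gives the opposite inequality.
\end{proof}

\section{Application to Diophantine approximations}

\begin{proof}[Proof of Proposition~\ref{examples}]
(1) Primitivity was shown in the proof of Corollary~\ref{cor}. The matrices $\psi(\beta)$ are normal, so they are triangular only when they are diagonal. Hence $F_\cC=K^+$ and we may take $n=1$.

Let $\sigma_j$ represent the complex places. The lattice $\Delta$ contains the full rotation at each of them. So every $\xi\in\Delta^*$ satisfies
\[
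4\pi i\,\xi(\re\bh)=4\pi i\,\xi(\bh)-\chi(\bh)\quad(\bh\in\gt),\qquad\chi=\sum_jk_j(\sigma_j-\bar\sigma_j),
\]
for some integers $k_j\ll\|\xi\|$. Here $\re\bh\in\ga_K$ is the diagonal part of $\bh$. Let $\bh$ run over a basis of $\Delta$. By Baker's theorem, the restriction of $\xi$ to $\ga_K$ is zero or has norm $\gg\|\xi\|^{-C}$. The Borel--Cantelli lemma now shows that almost every $\ba$ is Diophantine.

If the restriction is zero, then $e^{\chi(\bh)}=1$ on $\Delta$. As in Lemma~\ref{rational}, every $\tau\chi$ then vanishes on $\ga_K$. If $K$ has a real embedding, $\ga_K$ contains a vector with an eigenvalue of multiplicity $d-1$, which forces $\chi$ to be constant. Then $\chi=0$ and $\xi=0$. So in this case almost every $\ba$ is minimal.

(2) Let the first coordinate of $K_\R$ be the identity embedding. Put $\alpha_1=1$, and let $\Lambda$ be the trace dual of $\sum\Z\alpha_i$. The forms $n_i=\operatorname{Tr}(\alpha_i\beta)$ identify $\Lambda$ with $\Z^d$ and give a matrix $p$ with $px_\Lambda=x_\alpha$. For $i\ge2$, the form
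\[
\mathcal L_i=n_1\alpha_i-n_i=\sum_\sigma(\alpha_i-\sigma(\alpha_i))\sigma(\beta)
\]
does not involve the first coordinate. Hence $p\in P_\ba$, and the last $d-1$ rows of $\ell$ are multiples of the $\mathcal L_i$.

After reordering, triangularity implies that the spans $\langle\mathcal L_2\rangle$ and $\langle\mathcal L_2,\mathcal L_3\rangle$ are $F_\cC$-invariant. So are the smallest rational subspaces containing them, which are $\langle n_1,n_2\rangle$ and $\langle n_1,n_2,n_3\rangle$. Thus $[F_\cC:\Q]$ divides both $2$ and $3$, and $F_\cC=\Q$.

Let $d=3$, and let $\chi$ be the difference of the two embeddings other than the identity. Its kernel in the plane $\gt$ is $\R\ba$. Given $0\ne\xi\in\Delta^*$, choose $\bh\in\Delta\cap\ker\xi$ with $\|\bh\|\asymp\|\xi\|$. Then $|\xi(\ba)|\asymp|\chi(\bh)|$. If this were zero, then $\ba\in\R\bh$, and Lemma~\ref{rational} would contradict \eqref{roots}. So Baker's theorem gives $|\xi(\ba)|\gg\|\xi\|^{-C}$.
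\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $\ba$ be as in Proposition~\ref{examples}(2), so that $\gb=\{\bb\in\ga:b_1=0\}$. Give $\ga$ the measure $dt\,db_2\cdots db_{d-1}$. Put $\Omega=\{\bb\in\gb:b_i\ge-1\text{ for all }i\}$, so that $|\Omega|=m^{m-1}/(m-1)!$. Take $T_0=\log M$, $T=\log N$ and $R=\log Q$. Let $z=x_\alpha-(0,\gamma)$, let $\Pi(u)=|u_1\cdots u_d|$, and put
\[
\cR=\{u:\ M\le u_1\le MN,\ \ \Pi(u)\le\lambda,\ \ |u_i|\le Qu_1^{-1/m}\ (i\ge2)\}.
\]
Over each $n>(2Q)^m$ there is at most one point of $z\cap\cR$. Hence $\cN=\#(z\cap\cR)+O(Q^{2m})$. In all parts of the theorem we are free to decrease $c$, so we may assume that the error is $o(T)$.

If $u_1>0$ and $\Pi(u)\ne0$, there is a unique $\bc(u)\in\ga$ with
\[
e^{\bc(u)}u=(1,\pm\Pi(u)^{1/m},\dots,\pm\Pi(u)^{1/m}).
\]
Fix $0<\eps<\lambda$. For $\mathcal E\subset\ga$ let
\[
S(\mathcal E)=\{u:u_1>0,\ \eps\le\Pi(u)\le\lambda,\ \bc(u)\in\mathcal E\}.
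\]
Then $\vol S(\mathcal E)=2^m(\lambda-\eps)|\mathcal E|$. The set $\cR\cap\{\Pi\ge\eps\}$ lies between two sets of the form $S(\cF)$, whose widths differ from $R$ by $O_{\eps,\lambda}(1)$. Let $U\subset\ga$ be the closed ball of measure one about $0$, and put $E=S(U)$. Since $\bc(e^\bc u)=\bc(u)-\bc$, every set $\cF'\subset\ga$ of the kind considered above satisfies
\begin{equation}\label{unfold}
\int_{\cF'}\#(E\cap e^\bc z)\,d\bc=\sum_{u\in z\cap S(\ga)}|\cF'\cap(\bc(u)+U)|.
\end{equation}

For (2), take $\eps=\lambda/2$ and a convex body $\Omega'\subset\frac12\Omega$ inside a chamber. Let $\cF'$ have cross-section $\Omega'$ and base $[T_0+C,T_0+T-C]$, for a suitable constant $C$. Give it the width provided by Theorem~\ref{equi}(2), which is $\gg\log T$ and at most $c\log T=\log Q$. Then $S(\cF'+U)\subset\cR$ for large $N$. By \eqref{unfold} and Theorem~\ref{grids},
\[
\#(z\cap\cR)\ge(1+o(1))\vol(E)|\cF'|\gg\lambda T(\log T)^{d-2}.
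\]

Part (1) is the case $m=2$ of (3), by Proposition~\ref{examples}(2). For (3), take $c$ small enough that Theorem~\ref{equi}(1) covers all widths up to $R+O(1)$. Apply \eqref{unfold} and the equality in Theorem~\ref{grids} to sets obtained from $\cF$ by shrinking or enlarging it by a bounded amount. This gives
\[
\#(z\cap\cR\cap\{\Pi\ge\eps\})\sim2^m(\lambda-\eps)\,|\Omega|\,TR^{m-1}.
\]

Finally, let $u\in z\cap\cR$ have $\Pi(u)<\eps$, where $\eps<1/2$. Increase $|u_2|,\dots,|u_d|$ to obtain $u'\in\cR$ with $\Pi(u')=\eps$. The set $\{\bc:\|e^\bc u'\|_\infty\le1\}$ is a simplex of measure $\asymp\log^m(1/\eps)$. It lies in a fixed bounded enlargement $\cF^+$ of $\cF$, and $e^\bc u\in[-1,1]^d$ on it. By \eqref{dominate} and Lemma~\ref{moment}, for large $N$ and $Q$ the number of such $u$ is
\[
\ll\frac1{\log^m(1/\eps)}\int_{\cF^+}\big(1+\hat f(e^\bc x_\alpha)\big)\,d\bc\ll\frac{TR^{m-1}}{\log^m(1/\eps)},
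\]
with constants independent of $\eps$. Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
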